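\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\He}{\mathsf{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{When is the solution to a stochastic heat equation
a diffusion in the space variable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=-(-\Delta)^{\alpha/2}u+\sigma(u)\xi$, where $\xi$ is
space-time white noise, $1<\alpha\le2$, and $\sigma$ is Lipschitz continuous.
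Fix $t>0$, and let $\Phi$ be a primitive of $1/\sigma$. When $\alpha=2$ we prove
that, away from the zeros of $\sigma$, the law of $x\mapsto\Phi(u_t(x))$ is
locally equivalent to Wiener measure. In particular, $u_t$ solves an It\^o
equation in the space variable. When $\alpha<2$ we prove that this law is
singular with respect to that of fractional Brownian motion, unless
$\sigma'(u_t)$ vanishes almost everywhere. In that case we also find the optimal
rate in the gradient approximation of Foondun, Khoshnevisan, and Mahboubi.
\end{abstract}

\section{Introduction and main results}

Let $\xi$ be a space-time white noise, let $\alpha\in(1,2]$, and let $u$ be the
mild solution on the real line of
\begin{equation}\tag{SHE}
 \frac{\partial}{\partial t}u_t(x)=-(-\Delta)^{\alpha/2}u_t(x)+\sigma(u_t(x))\,\xi .
\end{equation}
Our only standing hypotheses are that $\sigma$ is Lipschitz continuous and that
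$u_0$ is bounded, measurable, and deterministic. We fix a time $t>0$ and a
compact interval $I=[x_0,x_1]$ of positive length, and set
\[
 H:=\tfrac12(\alpha-1),\qquad
 \mathfrak A_\alpha:=\{2\Gamma(\alpha)|\cos(\alpha\pi/2)|\}^{-1/2},
\]
\[
 \nabla_\varepsilon f(x):=f(x)-f(x-\varepsilon),\qquad
 \Delta_\varepsilon f(x):=2f(x)-f(x+\varepsilon)-f(x-\varepsilon).
\]

Foondun, Khoshnevisan, and Mahboubi \cite[Theorem 1.1]{FKM} constructed a
fractional Brownian motion (fBm) $F$ of index $H$ such that
$\nabla_\varepsilon u_t(x)/\nabla_\varepsilon F(x)\to\mathfrak A_\alpha\sigma(u_t(x))$
in probability. Their proof shows that
\begin{equation}\label{rate}
 \sup_{x\in\R}\big\|\nabla_\varepsilon u_t(x)
 -\mathfrak A_\alpha\sigma(u_t(x))\nabla_\varepsilon F(x)\big\|_{L^k(\P)}
 \le C_k\,\varepsilon^{\gamma}\qquad(0<\varepsilon<1,\ k\ge2),
\end{equation}
with $\gamma=H+H/(3\alpha-2)$. They read this as a weak form of the equation
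\begin{equation}\tag{R-SDE}
 \d u_t(x)=\mathfrak A_\alpha\,\sigma(u_t(x))\,\d F(x),
\end{equation}
and point out that the equation is anticipative, even when $\alpha=2$.

We ask whether (R-SDE) describes the \emph{law} of $u_t$. Let $\mathscr C$ be a
connected component of $\{\sigma\ne0\}$, and $\Phi$ a primitive of $1/\sigma$ on
$\mathscr C$. On the event $\{u_t(I)\subset\mathscr C\}$ define
\[
 X(x):=\Phi(u_t(x))\qquad(x\in I).
\]
The chain rule turns (R-SDE) into $\d X=\mathfrak A_\alpha\,\d F$. The strongest
reasonable form of (R-SDE) is therefore that $X$ has the same null sets as
$\mathfrak A_\alpha F$ with a random starting point. This turns out to be true
for $\alpha=2$ and false for $\alpha<2$.

Let $\W$ denote the $\sigma$-finite law on $C(I)$ of $\mathfrak A_2=2^{-1/2}$
times a standard Brownian motion, started from Lebesgue measure. Here is our main
theorem.

\begin{theorem}\label{th:main}
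Suppose that $\alpha=2$ and $\P\{u_t(I)\subset\mathscr C\}>0$. Then, for every
Borel set $A\subset C(I)$ of paths with values in $\Phi(\mathscr C)$,
\[
 \P\{u_t(I)\subset\mathscr C,\ X\in A\}=0\quad\Longleftrightarrow\quad\W(A)=0 .
\]
In particular, if $\sigma$ has no zeros, then the law of $X$ is equivalent to $\W$.
\end{theorem}

Thus every almost-sure property of Brownian paths on a compact interval passes
to $\sqrt2X$. The theorem also removes the anticipation from (R-SDE), at the
price of a drift.

\begin{corollary}\label{cor:Ito}
Suppose that $\alpha=2$ and that, almost surely, $\sigma(u_t)$ has no zero in
$I$. In the natural filtration of $\{u_t(x)\}_{x\in I}$ there are a Brownian
motion $B$ and a progressive process $\mathfrak b$, with
$\int_I\mathfrak b^2<\infty$ a.s., such that
\[
 u_t(x)=u_t(x_0)+\mathfrak A_2\int_{x_0}^x\sigma(u_t(y))\,\d B(y)
 +\int_{x_0}^x\mathfrak b(y)\,\d y\qquad(x\in I).
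\]
\end{corollary}

The next result treats the remaining values of $\alpha$. We put $\sigma':=0$
wherever $\sigma$ is not differentiable.

\begin{theorem}\label{th:frac}
Suppose that $1<\alpha<2$.
\begin{enumerate}
\item[(i)] The bound \eqref{rate} holds with $\gamma=\alpha-1$. If
$\P\{(\sigma\sigma')(u_t(x))\ne0\}>0$ for some $x$, then no fBm of index $H$,
however it is coupled with $u$, makes the left side of \eqref{rate}
$o(\varepsilon^{\alpha-1})$.
\item[(ii)] There is a constant $\mathfrak K_\alpha>0$, given in \eqref{K}, such
that for every compact interval $J\subset(x_0,x_1)$,
\[
 \lim_{\varepsilon\downarrow0}\varepsilon^{-4H}\int_J[\Delta_\varepsilon X(x)]^3\,\d x
 =\mathfrak K_\alpha\int_J\sigma'(u_t(x))\,\d x,
\]
in probability on the event $\{u_t(I)\subset\mathscr C\}$.
\item[(iii)] On the event
$\{u_t(I)\subset\mathscr C,\ \int_I|\sigma'(u_t(x))|\,\d x>0\}$, the law of $X$
is singular with respect to the law of $cF+A$. Here $c$ is any constant, $F$ is
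any fBm of index $H$, and $A$ is any continuous process of bounded variation,
which may depend on $F$.
\end{enumerate}
\end{theorem}

When $\sigma\in C^1$, the second condition in (iii) says only that $\sigma$ is
not constant on $u_t(I)$. We make no claim about the law of $X$ off that event.

The linearization of \cite{FKM} has been developed in many directions; see
\cite{Wang,HL,QTWX} for colored noise, space-time increments, and rough noise.
For $\alpha=2$ and smooth $\sigma$, Hairer and Pardoux \cite{HP} obtain a local
expansion with a nearly optimal exponent. Results of this kind yield laws of the
iterated logarithm and moduli of continuity one at a time. They do not compare
laws, since the remainder is not shown to lie in the Cameron--Martin space.
Comparisons with Brownian motion are known for constant $\sigma$, and for
$\sigma(u)=u$, where $X$ is the solution to the KPZ equation and Brownian motion
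is exactly invariant \cite{BG,FQ}. See \cite{QR,CH} for the narrow wedge, and
\cite{GK} for KPZ with a smooth potential. We know of no earlier result such as
Theorem \ref{th:main} or Corollary \ref{cor:Ito} for a general nonlinear
$\sigma$, even a smooth one.

Let us describe the proof of Theorem \ref{th:main}. Formally, $V=\Phi(u)$ solves
the generalized KPZ equation
\begin{equation}\label{gKPZ}
 \partial_sV=\partial_x^2V+g(V)\,[(\partial_xV)^2-\infty]+\xi,
 \qquad g:=\sigma'\circ\Phi^{-1}.
\end{equation}
On a time step of length $h$ we replace the nonlinearity by a smooth drift that
preserves the Brownian law exactly. The resulting error is removed during the
next step by a change of measure. The steps accumulate geometrically at time $t$,
and the total cost is a Littlewood--Paley sum that is controlled by
$\|g\|_{L^2}^2$. This is why Lipschitz continuity is enough.

Postponing a drift in order to compare laws at a fixed time is the time-shifted
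Girsanov method of \cite{MS,MRS}; the results of \cite{MRS} stop short of KPZ
regularity. The idea of comparing with a modified nonlinearity that preserves the
Gaussian law is due to Coe, Hairer, and Tolomeo \cite{CHT}, who used it for the
Navier--Stokes equations. For constant $g$, the leading part of our drift is the
mollified nonlinearity of Funaki and Quastel \cite{FQ}, and we use It\^o's
formula for mollified fields in the spirit of \cite{FQ,GP}. Polynomial statistics
are used to prove singularity for other equations in \cite{HKN}.

We write $\|\cdot\|_k$ for the norm of $L^k(\P)$. For random quantities,
$Y=O(\eta)$ means that $\|Y\|_k\le C_k\eta$ for every $k$, uniformly in the space
and time variables, and $Y=o(\eta)$ means that $\|Y\|_k/\eta\to0$ for every $k$.

\section{Preliminaries}

Let $P_s$ be the semigroup whose kernel satisfies
$\hat p_s(\chi)=\e^{-s|\chi|^\alpha}$. Then
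\[
 u_s(x)=P_su_0(x)+\int_{(0,s)\times\R}p_{s-r}(x-y)\sigma(u_r(y))\,\xi(\d r\,\d y).
\]
Let $Z$ be the solution for $\sigma\equiv1$ and $u_0\equiv0$. For $z=(s,y)$ put
$|z|:=|s|^{1/\alpha}+|y|$ and $u(z):=u_s(y)$. We use the standard bounds
\begin{equation}\label{kernel}
 |\partial_y^jp_s(y)|\le Cs|z|^{-1-j-\alpha}\quad(j=0,1),\qquad
 |\partial_sp_s(y)|\le C|z|^{-1-\alpha},
\end{equation}
and, for times in a compact subset of $(0,\infty)$,
\begin{equation}\label{holder}
 u(z)=O(1),\qquad u(z)-u(z')=O(|z-z'|^H);
\end{equation}
see \cite[\S2]{FKM}. By \cite[Proposition 3.1]{FKM} and its proof,
\begin{equation}\label{ZFS}
 Z_t=\mathfrak A_\alpha F+S,\quad\text{where $S$ is smooth and }
 \nabla_\varepsilon S=O(\varepsilon).
\end{equation}
Stochastic integrals are estimated by the Burkholder--Davis--Gundy (BDG)
inequality, in the form $\|\int\phi\,\d\xi\|_k^2\le C_k\iint\|\phi\|_k^2$.

Most of the proof of Theorem \ref{th:main} takes place on a circle
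$\T=\R/L\mathbf Z$, with $\alpha=2$. There $p_s$ is the periodic heat kernel and
$W$ is a cylindrical Wiener process on $L^2(\T)$. Let $\mathsf b$ be the centered
Gaussian function whose coefficients in the real orthonormal trigonometric basis
are independent, with variance $1/(2k^2)$ at frequency $k\ne0$, and whose mean
over $\T$ is zero. Let $\nu$ be the law of $\zeta+\mathsf b$ when the constant
$\zeta$ is distributed by Lebesgue measure. Thus $\nu$ is the law of a Brownian
bridge of variance parameter $1/2$ at a Lebesgue-distributed height. If $L>|I|$,
then its marginal on $C(I)$ is equivalent to $\W$.

Let $\bar\sigma$ be Lipschitz, strictly positive, and constant near $+\infty$ and
near $-\infty$. Let $\Psi$ be the inverse of a primitive of $1/\bar\sigma$; it is
bi-Lipschitz, and $\Psi'=\bar\sigma\circ\Psi$. From now on $\Gamma$ denotes a
primitive of $\log\Psi'$. Then $g:=\Gamma''$ is bounded and has compact support.
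Define $U$ and $V$ by
\begin{equation}\tag{T}
 \d U_s=U_s''\,\d s+\bar\sigma(U_s)\,\d W_s,\qquad U_s=\Psi(V_s),\qquad
 V_0=\zeta+\mathsf b,
\end{equation}
where now $\zeta$ is standard normal and $\zeta,\mathsf b,W$ are independent. The
law of $V_0$ is equivalent to $\nu$ and bounded above by $\nu$. Since $V_0$ has
Brownian increments, $U$ and $V$ satisfy \eqref{holder} for all times in $[0,1]$.

We need two estimates on one-point distributions. The first iterates the one-step
Gaussian approximation of \cite{FP,DR}.

\begin{lemma}\label{lem:density}
\textup{(i)} For all $\alpha\in(1,2]$ and $x\in\R$, the law of $u_t(x)$ is
absolutely continuous on $\{\sigma\neq0\}$.
\textup{(ii)} The variables $U_s(x)$ and $V_s(x)$ have densities that are bounded
uniformly in $s\in[0,1]$ and $x\in\T$.
\end{lemma}

\begin{proof}
(i) Put $Y:=u_t(x)$. Given a small $\rho>0$, define $\theta$ and $\tau$ by
$\theta=\tau^{H/\alpha}=\rho^{3/5}$. By \eqref{holder},
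\[
 Y=m+aN+O(\theta^2),\qquad m:=P_\tau u_{t-\tau}(x),\quad a:=\sigma(u_{t-\tau}(x)),
\]
where $N$ is centered Gaussian, independent of $(m,a)$, with standard deviation
comparable to $\theta$. Fix $c>0$. Off an event of probability at most $C\rho^2$,
we have $|Y-m-aN|\le\rho^{11/10}$ and $|a-\sigma(Y)|\le c/2$.

Let $\phi$ be a smooth even probability density with $\{\phi>0\}=(-1,1)$, let
$\phi_\rho:=\rho^{-1}\phi(\cdot/\rho)$ and $\psi:=\phi_{\rho/2}-\phi_\rho$, and set
\[
 A(\rho):=\sup\{\E\phi_\rho(Y-y):\ \dist(y,\{|\sigma|\ge2c\})\le4\rho\}.
\]
Take $y$ within $2\rho$ of $\{|\sigma|\ge2c\}$. Then
$\P\{|Y-y|\le2\rho\}\le C\rho A(\rho)$. Off the exceptional event, if either
$\psi(Y-y)$ or $\psi(m+aN-y)$ is nonzero, then $|Y-y|\le2\rho$ and $|a|\ge c$.
Since $|\psi'|\le C\rho^{-2}$,
\[
 \big|\E\psi(Y-y)-\E[\psi(m+aN-y);|a|\ge c]\big|\le C\rho^{1/10}(1+A(\rho)).
\]
The moments of $\psi$ of orders $0$ and $1$ vanish. Taylor's formula for the
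density of $aN$ therefore bounds the second expectation by
$C\rho^2\theta^{-3}=C\rho^{1/5}$. Hence
\begin{equation}\label{boot}
 1+A(\rho/2)\le(1+C\rho^{1/10})(1+A(\rho)).
\end{equation}
So $\sup_nA(2^{-n}\rho)<\infty$, and $Y$ has a bounded density on $\{|\sigma|>2c\}$.

(ii) The variable $P_sU_0(x)$ is an increasing function of $\zeta$, with
derivative at least $\inf\bar\sigma$. Consequently,
\begin{equation}\label{cond}
 \text{given $\mathsf b$, the density of $P_sU_0(x)$ is bounded by a constant.}
\end{equation}
This settles the case $s=0$. For $s>0$ take $Y:=U_s(x)$ and $2c:=\inf\bar\sigma$.
Then \eqref{boot} holds with a uniform constant as long as $\tau\le s$, that is,
for $\rho\le s^{5/12}$. When $\tau=s$ we have $m=P_sU_0(x)$, and the density of
$m+aN$ at $y$ is at most $C\theta^{-1}\E\exp\{-(y-m)^2/(C\theta^2)\}$. This is
bounded, by \eqref{cond}. Thus $A(s^{5/12})\le C$, and we iterate \eqref{boot}
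from that scale.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $p\ge2$. For all $s\in[0,1]$, $x\in\T$, $|z|\le L$, and all intervals $J$ of
length $\rho\in(0,1]$,
\[
 \E\big[|V_s(x+z)-V_s(x)|^p;\ V_s(x)\in J\big]\le C_p(\rho+|z|^{1/2})^{p+1}.
\]
\end{lemma}

\begin{proof}
We may replace $V$ by $U$ and, after enlarging $J$, assume that $|z|\le\rho^2$.
Put $Y:=U_s(x)$ and $\rho_j:=2^j\rho$, and let $n\ge0$ be the least integer with
$\rho_n^4\ge s$. Let $s_j:=(s-\rho_j^4)_+$ for $j\ge0$, and $s_{-1}:=s$. Write
\[
 U_s(x+z)-U_s(x)=D_*+D_0+\dots+D_n,
\]
where $D_*$ comes from the initial value and $D_j$ is the stochastic integral
over $[s_j,s_{j-1}]$. Since $\bar\sigma$ is bounded, the quadratic variation of
$D_j$ is at most $C(2^{-j}\rho)^2$.

Let $\E_j$ and $\P_j$ denote conditioning on the past at time $s_j$, and
$m_j:=\E_jY$. Then $\E_j|Y-m_j|^4\le C\rho_j^4$. By the inequalities of Chebyshev
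and Jensen,
\[
 \P_j\{Y\in J\}^{1/2}\le C\Big(1+\frac{\dist(m_j,J)}{\rho_j}\Big)^{-2}
 \le C\,\E_j\Big(1+\frac{\dist(Y,J)}{\rho_j}\Big)^{-2}.
\]
By Lemma \ref{lem:density}, the right side has mean at most $C\rho_j$. The
conditional Cauchy--Schwarz inequality now gives
\begin{equation}\label{Dj}
 \E[|D_j|^p;Y\in J]\le C(2^{-j}\rho)^p\rho_j=C2^{-j(p-1)}\rho^{p+1}.
\end{equation}
Next, $|D_*|$ is bounded by a constant multiple of each of
\[
 \int p_s(x-y)|\mathsf b(y+z)-\mathsf b(y)|\,\d y,\qquad
 \int|p_s(x+z-y)-p_s(x-y)|\,|\mathsf b(y)-\mathsf b(x)|\,\d y .
\]
Use the first if $n=0$. If $n\ge1$, use the second, which is $O(|z|s^{-1/4})$. In
both cases $|D_*|$ is bounded by a function of $\mathsf b$ that is
$O(2^{-n}\rho)$. Also $\P\{Y\in J\mid\mathsf b\}\le C\rho_n$, by \eqref{cond} and
the Chebyshev bound above. So $D_*$ satisfies \eqref{Dj} with $j=n$. We conclude
by Minkowski's inequality.
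\end{proof}

\section{Drifts that preserve the Brownian bridge}

Fix $h\in(0,1/2]$ and put
\[
 \delta:=h^{7/6},\qquad\bar r:=\max(r,h).
\]
Constants below do not depend on $h$. Let $\Pi$ be the projection onto the space
$E$ of trigonometric polynomials with frequencies at most $1/\delta$. Let
$R_r:=P_r\Pi$, with kernel $q_r$. For $r\ge\delta$, the difference $q_r-p_r$ and
its derivative are uniformly smaller than any power of $\delta$. Hence, for
$\delta\le r\le2$, $j\in\{0,1\}$, and $\gamma\ge0$,
\begin{equation}\label{q}
 \int_\T|\partial^jq_r(z)|\,|z|^\gamma\,\d z\le C_\gamma r^{(\gamma-j)/2},\qquad
 a_r:=\tfrac12\|q_r\|_{L^2}^2\asymp r^{-1/2}.
\end{equation}
The marginal $\nu_E$ of $\nu$ on $E$ has density proportional to
$\exp(-\|v'\|_{L^2}^2)$. The divergence with respect to $\nu_E$ of a smooth
vector field $\mathcal B:E\to E$ is therefore
\[
 \Div\mathcal B(v):=\operatorname{tr}D\mathcal B(v)+2\langle\mathcal B(v),v''\rangle .
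\]
We extend such fields to $L^2(\T)$ by $\mathcal B(v):=\mathcal B(\Pi v)$.

\begin{lemma}\label{lem:inv}
Suppose that $\Div\mathcal B=0$. Let $v$ be the maximal solution of
$\d v=[v''+\mathcal B(v)]\,\d s+\d W$, with an initial law that is at most $\nu$.
Then the law of $v_s$, on the event of no explosion by time $s$, is at most $\nu$.
\end{lemma}

\begin{proof}
The component $v-\Pi v$ evolves independently and preserves its marginal under
the product measure $\nu$. The component $\Pi v$ has generator
$\frac12\Delta_E+(v''+\mathcal B)\cdot\nabla$. Its adjoint in $L^2(\nu_E)$ is the
same operator with $-\mathcal B$ in place of $\mathcal B$. Thus the semigroups
$T_s$ and $T_s^*$ of the two diffusions, killed on leaving a ball, are dual. For
$\phi\ge0$ this gives
$\int T_s\phi\,\d\nu_E=\int\phi\,T_s^*1\,\d\nu_E\le\int\phi\,\d\nu_E$. Let the
ball increase to $E$.
\end{proof}

Choose a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes off
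$[-2,2]$. For $\delta\le r\le1$ define $f_r:\R\to\R$ by
\[
 \hat f_r(\omega):=\hat g(\omega)\chi(h^{1/4}\omega)
 \exp\Big(-\omega^2\int_\delta^ra_\tau\,\d\tau\Big),
 \qquad\text{so that}\quad\partial_rf_r=a_rf_r''.
\]
We measure the oscillation of $g$ at scale $r^{1/4}$ by
\[
 \beta(r)^2:=\int_\R|\hat g(\omega)|^2
 \min\Big(r^{1/2}\omega^2,\frac1{r^{1/2}\omega^2}\Big)\d\omega,\qquad
 \beta_*(h):=\int_1^\infty\frac{\beta(\lambda h)}{\lambda^{3/2}}\,\d\lambda .
\]
Note that $\beta(h)\le C\beta_*(h)$. Summing a geometric series under the first
integral, and then using Minkowski's inequality, we find that
\begin{equation}\label{LP}
 \sup_{T>0}\sum_{n\ge0}\beta_*(2^{-n}T)^2\le C\|g\|_{L^2}^2 .
\end{equation}
We also have
\begin{equation}\label{f}
 \|f_r^{(j)}\|_{L^\infty}\le C_j\bar r^{-j/4}\quad(j\ge0),\qquad
 \|f_r^{(j)}\|_{L^2}\le C_j\bar r^{-j/4}\beta(\bar r)\quad(j\ge1).
\end{equation}
Indeed, these bounds come from the cutoff $\chi$ when $r\le2h$. When $r>2h$ they
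come from the Gaussian factor, because then
$\int_\delta^ra_\tau\,\d\tau\asymp r^{1/2}$.

Given $v$ and $r$, write $y:=R_rv$ and $w:=y'$. Let $\He_m$ be the Hermite
polynomial in $w$ with variance $a_r$, defined by
$\sum_m\lambda^m\He_m/m!=\exp(\lambda w-a_r\lambda^2/2)$. Define the vector fields
\[
 N_m(r)=N_m(r;v):=R_r\big[f_r^{(m-2)}(y)\,\He_m\big]\qquad(m\ge2).
\]
The field $N_2(\delta)$ is a mollification of the nonlinearity in \eqref{gKPZ}.
The next identity tells us how to correct its divergence.

\begin{lemma}\label{lem:div}
For $m\ge2$, the following field has divergence zero:
\[
 M_m(r):=\partial_rN_m(r)+\frac{N_{m+2}(r)-(m+2)\,\partial_xN_{m+1}(r)}{m+1}.
\]
\end{lemma}

\begin{proof}
Summing over an orthonormal basis $\{e\}$ of $E$, we have at every point
\[
 \sum(R_re)^2=2a_r,\qquad\sum(R_re)(R_re)'=0,\qquad\sum[(R_re)']^2=-\dot a_r,
\]
where the dot denotes $\partial_r$. Hence, for smooth $\phi$ and $n\ge2$,
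\begin{align}
 \Div R_r[\phi(y)\He_n]&=2\int_\T\big[a_r\phi'(y)\He_n+\phi(y)\He_nw'\big],\label{d1}\\
 \Div\partial_xR_r[\phi(y)\He_{n-1}]
 &=\int_\T\phi(y)\big[(n-1)\dot a_r\He_{n-2}-2\He_{n-1}w''\big].\label{d2}
\end{align}
Now $(m+1)\He_mw'=\partial_x\He_{m+1}$ and $w\He_{m+1}=\He_{m+2}+(m+1)a_r\He_m$.
An integration by parts in \eqref{d1} therefore gives
\[
 \Div N_m=-\frac{2\Lambda}{m+1},\qquad\Lambda:=\int_\T\phi(y)\He_n,
\]
where from here on $n:=m+2$ and $\phi:=f_r^{(m-1)}$. We have $\dot\phi=a_r\phi''$,
$\dot y=w'$, and $\dot w=w''$, and the derivative of $\He_n$ in its variance is
$-\frac12n(n-1)\He_{n-2}$. Thus
\[
 \dot\Lambda=\int_\T\big[a_r\phi''(y)\He_n+\phi'(y)\He_nw'\big]
 +\frac n2\int_\T\phi(y)\big[2\He_{n-1}w''-(n-1)\dot a_r\He_{n-2}\big].
\]
By \eqref{d1} and \eqref{d2}, this equals $\frac12\Div(N_n-n\,\partial_xN_{n-1})$.
\end{proof}

Our divergence-free drift is
\begin{equation}\label{B}
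 \mathcal B_h:=-\int_\delta^1M_2(r)\,\d r-\frac13\int_\delta^h(r-\delta)M_4(r)\,\d r
 =N_2(\delta)-N_2(1)+\mathcal J,
\end{equation}
where, after an integration by parts in $r$,
\begin{equation}\label{J}
\begin{split}
 \mathcal J={}&\frac43\int_\delta^1\partial_xN_3\,\d r-\frac13\int_h^1N_4\,\d r
 -\frac{h-\delta}3N_4(h)\\
 &-\frac1{15}\int_\delta^h(r-\delta)(N_6-6\,\partial_xN_5)\,\d r .
\end{split}
\end{equation}
The purpose of $M_4$ is to cancel $\int_\delta^hN_4\,\d r$, which would cost a
logarithm in the next lemma.

\begin{lemma}\label{lem:B}
Uniformly in $s\in[0,1]$, the following hold.
\begin{enumerate}
\item[(i)] $\mathcal B_h(V_s)=O(\delta^{-1/2})$. If $v-V_s=O(\eta)$ with
$\eta\le\delta^{1/4}$, then $\mathcal B_h(v)-\mathcal B_h(V_s)=O(\eta\delta^{-3/4})$.
The same bounds hold for $N_2(\delta)$, and $N_2(1;V_s)=O(1)$.
\item[(ii)] If $s+h\le1$, then
$\sup_x\big\|\int_0^hP_{h-\tau}\mathcal J(V_{s+\tau})(x)\,\d\tau\big\|_2
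\le Ch^{1/2}\beta_*(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the field $V_s$, \eqref{holder} and \eqref{q} give $w=O(r^{-1/4})$, and so
$\He_m=O(r^{-m/4})$. By \eqref{f}, $N_m=O(r^{-(m-1)/2})$ and
$\partial_xN_m=O(r^{-m/2})$. Passing from $V_s$ to $v$ changes $y$ by $O(\eta)$
and $w$ by $O(\eta r^{-1/2})$. So the changes in $N_m$ and $\partial_xN_m$ obey
the preceding bounds multiplied by $\eta r^{-1/4}$. Now integrate in \eqref{J}.

(ii) Fix $x$, put $\rho:=r^{1/4}$, and define
\[
 Y:=1+\rho^{-1}\int_\T\big(|q_r(z)|+\rho^2|q_r'(z)|\big)\,|V_s(x-z)-V_s(x)|\,\d z .
\]
At the point $x$ we have $|\He_m|\le C\rho^{-m}Y^m$ and $|y-V_s|\le\rho(Y-1)$.
Let $J$ be an interval of length $\rho$. Lemma \ref{lem:weighted}, Jensen's
inequality, and \eqref{q} yield $\E[Y^p;V_s(x)\in J]\le C_p\rho$. If $y(x)\in J$
and $V_s(x)\in J+j\rho$, then $Y\ge\max(1,|j|)$. Therefore
\[
 \E[Y^{2m};y(x)\in J]\le\sum_{j\in\mathbf Z}
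 \frac{\E[Y^{2m+2};V_s(x)\in J+j\rho]}{\max(1,j^2)}\le C\rho .
\]
For a partition of $\R$ into such intervals,
$\sum_J\rho\sup_J\phi^2\le2\|\phi\|_{L^2}^2+2\rho^2\|\phi'\|_{L^2}^2$. Take
$\phi=f_r^{(m-2)}$ and use \eqref{f} to obtain
\[
 \big\|f_r^{(m-2)}(y)\He_m\big\|_2\le Cr^{-m/4}\,\bar r^{-(m-2)/4}\beta(\bar r)
 \qquad(3\le m\le6).
\]
Applying $\int_0^hP_{h-\tau}R_r\,\d\tau$ multiplies this bound by $Ch$. Applying
$\int_0^hP_{h-\tau}\partial_xR_r\,\d\tau$ multiplies it by
$C\int_0^h(\tau+r)^{-1/2}\d\tau\le Ch\bar r^{-1/2}$. Thus the part of \eqref{J}
with $r>h$ contributes at most
$Ch\int_h^1r^{-3/2}\beta(r)\,\d r\le Ch^{1/2}\beta_*(h)$. The term with $N_4(h)$
contributes at most $Ch^{1/2}\beta(h)$. For $r\le h$, the terms with
$\partial_xN_3$, $N_6$, and $\partial_xN_5$ contribute at most
\[
 C\beta(h)\int_0^h\big(h^{1/4}r^{-3/4}+r^{-1/2}+h^{-1/4}r^{-1/4}\big)\,\d r
 \le Ch^{1/2}\beta(h).\qedhere
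\]
\end{proof}

\section{The equation on the circle}

We first show that $V$ follows the drift $\mathcal B_h$ over a step of length $h$.

\begin{proposition}\label{pr:step}
Let $[s_0,s_0+h]\subset[0,1]$ with $h\le1/2$, and measure time from $s_0$. For
$0\le s\le h$ put $G_s:=P_sV_0+\int_0^sP_{s-\tau}\,\d W_\tau$. Then, uniformly in
$s_0$, we have $V_s-G_s=O(h^{1/2})$ and
\[
 \sup_x\Big\|\Big(V_h-G_h-\int_0^hP_{h-s}\mathcal B_h(V_s)\,\d s\Big)(x)\Big\|_2
 \le Ch^{1/2}\big(h^{1/24}+\beta_*(h)\big).
\]
\end{proposition}

\begin{proof}
Fix $x$ and put $y_0:=V_0(x)$. For a function $f$ and an adapted field $v$, let
$\tilde f(y):=f(y)-f(y_0)-f'(y_0)(y-y_0)$ and
\[
 \mathcal Q_s[f;v]:=\Big(P_sf(v_0)-f(v_s)
 +\int_0^sP_{s-\tau}[f'(v_\tau)\,\d W_\tau]\Big)(x).
\]
The expression $\mathcal Q_s[f;G]$ vanishes for affine $f$, so that
$\mathcal Q_s[f;G]=\mathcal Q_s[\tilde f;G]$. We use repeatedly that
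$V_s(x')-y_0$ and $G_s(x')-y_0$ are $O(h^{1/4}+|x'-x|^{1/2})$, and that the
spatial increments of $G$ satisfy \eqref{holder}.

\emph{Step 1: Expansion.} Since $\Psi'=\Psi'(y_0)\exp\tilde\Gamma'$, we can write
\[
 \Psi(y)=\Psi(y_0)+\Psi'(y_0)\big[y-y_0+\tilde\Gamma(y)+\Theta(y)\big],
\]
where $\Theta(y_0)=0$ and $|\Theta'(y)|\le C|y-y_0|^2$. The mild form of (T) says
that $\mathcal Q_s[\Psi;V]=0$. That is,
\[
 (V_s-G_s)(x)=\mathcal Q_s[\tilde\Gamma;V]+\mathcal Q_s[\Theta;V].
\]
The two terms are $O(h^{1/2})$ and $O(h^{3/4})$, which proves the first claim.
Since $|\tilde\Gamma'(y)|\le C|y-y_0|$ and $\tilde\Gamma'$ is Lipschitz, that claim
allows us to replace $V$ by $G$ in the first term, with error $O(h^{3/4})$. Thus
\[
 (V_h-G_h)(x)=\mathcal Q_h[\Gamma;G]+O(h^{3/4}).
\]

\emph{Step 2: Smoothing the coefficient.} Let $\Gamma_h$ be the image of $\Gamma$
under the Fourier multiplier $\chi(h^{1/4}\omega)$, so that $\Gamma_h''=f_\delta$.
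The difference $D:=\Gamma-\Gamma_h$ satisfies $|D'|\le Ch^{1/4}$ and $|D''|\le C$.
Hence $\mathcal Q_h[D;G]=\mathcal Q_h[D;V]+O(h^{3/4})$. Moreover,
$\hat D(\omega)=[\chi(h^{1/4}\omega)-1]\hat g(\omega)/\omega^2$. Lemma
\ref{lem:density}(ii) and Plancherel's theorem give
\[
 \|\mathcal Q_h[D;V]\|_2\le C\|D\|_{L^2}+Ch^{1/4}\|D'\|_{L^2}\le Ch^{1/2}\beta(h).
\]

\emph{Step 3: Smoothing the field.} The field $\bar G:=R_\delta G$ solves
$\d\bar G=\bar G''\d s+R_\delta\,\d W$. Put
$\phi_s:=p_{h-s}(x-\cdot)\tilde\Gamma_h'(G_s)$, and define $\bar\phi_s$ in the
same way from $\bar G_s$. By It\^o's formula,
\begin{equation}\label{Ito}
\begin{split}
 &P_h\tilde\Gamma_h(\bar G_0)(x)-\tilde\Gamma_h(\bar G_h(x))
 +\int_0^h\langle R_\delta\bar\phi_s,\d W_s\rangle\\
 &\hskip1in=\int_0^hP_{h-s}\big[f_\delta(\bar G_s)\{(\bar G_s')^2-a_\delta\}\big](x)\,\d s .
\end{split}
\end{equation}
We compare the left side with $\mathcal Q_h[\tilde\Gamma_h;G]$. Since
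$\bar G-G=O(\delta^{1/4})$, the first two terms change by $O(h^{1/4}\delta^{1/4})$,
and $\E\int_0^h\|\bar\phi_s-\phi_s\|_{L^2}^2\,\d s\le Ch^{1/2}\delta^{1/2}$. Also,
\begin{align*}
 &\E\int_0^h\|\phi_s(\cdot+z)-\phi_s\|_{L^2}^2\,\d s\\
 &\quad\le Ch^{1/2}|z|+C\int_0^h\!\!\int_\T|p_s(y+z)-p_s(y)|^2(h^{1/2}+|y|)\,\d y\,\d s
 \le Ch^{1/2}|z|.
\end{align*}
Here we used the bounds $\int_0^1\!\int|p_s(y+z)-p_s(y)|^2\,\d y\,\d s\le C|z|$ and
$\int|p_s(y+z)-p_s(y)|^2|y|\,\d y\le C|z|s^{-1/2}$; both follow by treating
$s\le z^2$ and $s>z^2$ separately. Averaging against $|q_\delta(z)|$ gives
$\E\int_0^h\|R_\delta\phi_s-\phi_s\|_{L^2}^2\,\d s\le Ch^{1/2}\delta^{1/2}$. So
the left side of \eqref{Ito} is within $Ch^{1/4}\delta^{1/4}=Ch^{13/24}$ of
$\mathcal Q_h[\Gamma_h;G]$ in $L^2(\P)$.

\emph{Step 4: The drift.} The square bracket in \eqref{Ito} is
$O(\delta^{-1/2})$, and $R_\delta$ maps it to $N_2(\delta;G_s)$. Because
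$\int_0^h\|q_{s+\delta}-p_s\|_{L^1}\,\d s\le C\delta\log(1/h)$, inserting
$R_\delta$ costs $O(h^{7/12}\log(1/h))$. By Lemma \ref{lem:B}(i), replacing
$N_2(\delta;G_s)$ by $N_2(\delta;V_s)$ costs $O(h^{3/2}\delta^{-3/4})=O(h^{5/8})$.
Finally, by \eqref{B} and Lemma \ref{lem:B}, replacing $N_2(\delta;V_s)$ by
$\mathcal B_h(V_s)$ costs at most $Ch+Ch^{1/2}\beta_*(h)$ in $L^2(\P)$.
\end{proof}

\begin{proposition}\label{pr:circle}
There is a constant $C$ such that, for all $T\in(0,1]$, $M>0$, and Borel sets
$A\subset L^2(\T)$,
\begin{equation}\label{ac}
 \P\{V_T\in A\}\le C/M+\e^{M/2}\nu(A)^{1/2}.
\end{equation}
Consequently, the law of $V_T$ is absolutely continuous with respect to $\nu$, and
\begin{equation}\label{setwise}
 \lim_{T\downarrow0}\P\{V_0\in A,\ V_T\notin A\}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $t_n:=(1-2^{-n})T$ and $h_n:=t_{n+1}-t_n$. Let $e_n$ be the error field that
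Proposition \ref{pr:step} estimates for the step $[t_n,t_{n+1}]$, and put
$e_{-1}:=0$. Define $v$ on $[0,T)$ by $v_0:=V_0$ and the linear equations
\[
 \d v_s=\big[v_s''+\mathcal B_{h_n}(V_s)+h_n^{-1}P_{s-t_n}e_{n-1}\big]\d s+\d W_s
 \qquad(t_n\le s<t_{n+1}).
\]
The last drift term contributes $P_{h_n}e_{n-1}$ to $v_{t_{n+1}}$. By induction,
$V_{t_{n+1}}-v_{t_{n+1}}=e_n$ for all $n$.

Since $h\delta^{-1/2}=h^{5/12}$, the first claims of Lemma \ref{lem:B} and
Proposition \ref{pr:step} show that $e_n=O(h_n^{5/12})$, and then that
$v_s-V_s=O(h_n^{5/12})$ on the $n$th step. As $h^{5/12}\le\delta^{1/4}$, Lemma
\ref{lem:B}(i) gives $\mathcal B_{h_n}(V_s)-\mathcal B_{h_n}(v_s)=O(h_n^{-11/24})$.
Therefore
\begin{equation}\label{ref}
 \d v_s=[v_s''+\mathcal B_{h_n}(v_s)]\,\d s+(\d W_s+c_s\,\d s)\qquad(t_n\le s<t_{n+1}),
\end{equation}
where $c_s:=h_n^{-1}P_{s-t_n}e_{n-1}+\mathcal B_{h_n}(V_s)-\mathcal B_{h_n}(v_s)$
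is adapted. By Proposition \ref{pr:step} and \eqref{LP},
\[
 \E\int_0^T\|c_s\|_{L^2}^2\,\d s\le C\sum_{n\ge0}\big(h_n^{1/12}+\beta_*(h_n)^2\big)\le C .
\]

Let $\Omega_M:=\{\int_0^T\|c_s\|_{L^2}^2\,\d s<M\}$, so that
$\P(\Omega_M^c)\le C/M$. Switch $c$ off when this integral reaches $M$. By
Girsanov's theorem, $W+\int c\,\d s$ then becomes a cylindrical Wiener process
under an equivalent probability $\mathrm Q$. This change does not affect the law
of $V_0$, and $\E_{\mathrm Q}[(\d\P/\d\mathrm Q)^2]\le\e^M$. On $\Omega_M$, the
process $v$ is the maximal solution of \eqref{ref} driven by the new Wiener
process. Lemma \ref{lem:inv}, applied on each step, yields
\[
 \mathrm Q(\Omega_M\cap\{v_{t_n}\in A\})\le\nu(A).
\]
Now $v_{t_n}\to V_T$ in $L^2(\T)$ almost surely. By Fatou's lemma,
$\mathrm Q(\Omega_M\cap\{V_T\in A\})\le\nu(A)$ for open $A$. The measure $\nu$ is
finite on bounded sets, hence outer regular, so the same holds for Borel $A$. The
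Cauchy--Schwarz inequality gives \eqref{ac}.

For \eqref{setwise}, choose an open set $A'\supset A$ with $\nu(A'\setminus A)$
small. By continuity, $\P\{V_0\in A,\ V_T\notin A'\}\to0$. By \eqref{ac},
$\P\{V_T\in A'\setminus A\}$ is small uniformly in $T$.
\end{proof}

\section{Localization}

We now connect the circle with the line, still with $\alpha=2$. Changing the
signs of $\sigma$ and $\xi$ if necessary, assume that $\sigma>0$ on $\mathscr C$.
Let $K$ be a bounded open interval whose closure lies in $\mathscr C$. Let
$\bar\sigma$ be the continuous function that equals $\sigma$ on $K$ and is
constant on each side of $K$. Normalize $\Psi$ so that $\Psi^{-1}=\Phi$ on $K$.

Represent $\T$ by the $3$-neighborhood of $I$, and build $W$ from the restriction
of $\xi$ to that interval. Functions on $\T$ are viewed as periodic functions on
$\R$. Fix $d\in(0,1)$ and put $I^*:=\{x:\dist(x,I)\le2d\}$. For small $h>0$,
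consider two equations on the time interval $[t-h,t]$:
\begin{itemize}
\item[(T)] the equation on the circle, started from $\Psi(V_0)$, where $V_0$ is
independent of $\xi$;
\item[(L)] the equation on the line, started from $u_{t-h}$, whose noise
coefficient is $\bar\sigma$ for $x\in I^*$ and $\sigma$ for $x\notin I^*$.
\end{itemize}
By pathwise uniqueness, the solution of (L) coincides with $u$ on the event that
either of them maps $[t-h,t]\times I^*$ into $K$.

\begin{lemma}\label{lem:loc}
Let $h$ be small enough, and let $Y$ solve one of \textup{(T)} and \textup{(L)}.
One can add an adapted drift $c$ to the other equation so that its solution $Y^c$
has the following properties.
\begin{enumerate}
\item[(i)] $Y^c_t=Y_t$ on $I$, almost surely.
\item[(ii)] The law of the whole path $Y^c$ is absolutely continuous with respect
to the law obtained with $c=0$.
\item[(iii)] Suppose that the drift is added to \textup{(L)}. As $h\downarrow0$,
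the distance from $Y^c_s(x)$ to the segment joining $u_t(x)$ and $\Psi(V_0(x))$
tends to $0$ in probability, uniformly over $[t-h,t]\times I^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_n:=t-2^{-n}h$, $h_n:=t_{n+1}-t_n$, $I_n:=\{x:\dist(x,I)\le d/(n+1)\}$, and
$\eta:=Y-Y^c$. Define recursively
\[
 c_s:=h_n^{-1}\mathbf 1_{I_n}P_{s-t_n}\eta_{t_n}\qquad(t_n\le s<t_{n+1}),
\]
extended periodically if it acts on (T). The usual moment estimate, applied on
each step, gives the crude bound $\|\eta_s(x)\|_8\le C^{n+1}$ for $s\le t_{n+1}$.

Let $\omega_n(x):=\exp\{-\dist(x,I_n)/\sqrt{h_n}\}$ and
$[f]_n:=\sup_x\omega_n(x)\|f(x)\|_8$. Set
\[
 A_n:=[\eta_{t_n}]_n,\qquad A_n^*:=\sup_{t_n\le s\le t_{n+1}}[\eta_s]_n .
\]
For $s\le h_n$ the operators $P_s$ are uniformly bounded in $[\,\cdot\,]_n$ and in
$[\,\cdot\,]_{n+1}$. In particular $\|c_s(x)\|_8\le CA_n/h_n$ on the $n$th step.
By the BDG inequality, a stochastic convolution over that step gains a factor
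$Ch_n^{1/4}$ in $[\,\cdot\,]_n$; for the periodic noise, apply the inequality to
each period and sum.

On $I^*$ the two equations have the same noise and the same Lipschitz coefficient.
Off $I^*$ we have $\omega_n\le\exp(-d/\sqrt{h_n})$, which absorbs the crude bound.
So the difference of the two stochastic convolutions over the $n$th step has norm
at most $Ch_n^{1/4}A_n^*+Ch_n$, and
\[
 A_n^*\le CA_n+Ch_n^{1/4}A_n^*+Ch_n .
\]
The remaining part of $\eta_{t_{n+1}}$ is
\[
 \int_{t_n}^{t_{n+1}}P_{t_{n+1}-s}\big[h_n^{-1}P_{s-t_n}\eta_{t_n}-c_s\big]\,\d s .
\]
The bracket vanishes on $I_n$. Off $I_n$ we have
$\omega_{n+1}\le\exp\{-d(n+2)^{-2}h_n^{-1/2}\}$, which again absorbs the crude
bound, since $n\le\log_2(1/h_n)$. As $\omega_{n+1}\le\omega_n$, we obtain
$A_{n+1}\le Ch_n^{1/4}A_n^*+Ch_n$. For small $h$ it follows that
$A_{n+1}\le Ch_n^{1/4}A_n+Ch_n$. Since $A_0\le C$, induction gives
\begin{equation}\label{An}
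 A_n\le Ch_n^{\min(n,4)/4},
\end{equation}
with $C$ independent of $n$ and $h$.

Thus $\sum_nA_n\le C$, so the eighth moments of $Y^c$ are uniformly bounded. Also
$\E\iint_{[t-h,t]\times I^*}c^2\le C\sum_nA_n^2/h_n<\infty$. Hence $Y^c$ extends
continuously to time $t$, and \eqref{An} proves (i). Adding the drift amounts to
shifting the noise by $c/\bar\sigma(Y^c)$, which is square integrable almost
surely. Girsanov's theorem, with the stopping used in Proposition
\ref{pr:circle}, proves (ii).

For (iii), all limits are in probability and uniform over $[t-h,t]\times I^*$. The
stochastic convolutions of $Y^c$ and $u$ from time $t_0=t-h$ tend to $0$, by the
eighth-moment bounds and Kolmogorov's theorem. In particular
$P_{s-t_0}u_{t_0}\to u_t$. By continuity, the drift on the first step contributes
\[
 \theta(s,x)\,[\Psi(V_0(x))-u_t(x)],\qquad
 \theta(s,x):=h_0^{-1}\int_{t_0}^{s\wedge t_1}P_{s-r}\mathbf 1_{I_0}(x)\,\d r\in[0,1],
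\]
up to an error that tends to $0$. By H\"older's inequality, the drift on the $n$th
step contributes at most $Ch_n^{5/8}\|c\|_{L^4([t_n,t_{n+1}]\times I_n)}$. For
$n\ge1$ this has mean at most $Ch_n^{-1/8}A_n\le Ch_n^{1/8}$, and the sum of these
bounds tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We can exhaust $\mathscr C$ by intervals $K$ as above. So we may assume that the
paths in $A$ take values in $\Phi(K)$, and that $\P\{u_t(I)\subset K\}>0$. Let
$A':=\{\Psi\circ f:f\in A\}$. The event in the theorem is then $\{u_t|_I\in A'\}$.

Suppose first that $\W(A)=0$. Let $Y$ solve (L), and add the drift of Lemma
\ref{lem:loc} to (T). Parts (i) and (ii) of that lemma and Proposition
\ref{pr:circle} show that $\P\{Y_t|_I\in A'\}=0$. Therefore
\[
 \P\big\{u_t|_I\in A',\ u([t-h,t]\times I^*)\subset K\big\}=0
\]
for every $d$ and all small $h$. Let $h\downarrow0$ and then $d\downarrow0$. Since
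$u$ is continuous and $K$ is open, we find that $\P\{u_t|_I\in A'\}=0$.

Suppose next that $\W(A)>0$. By independence and continuity, we can choose $d$ so
small that the event
\[
 \Omega_0:=\{u_t(I^*)\subset K\}\cap\{V_0|_I\in A,\ \Psi(V_0(I^*))\subset K\}
\]
has positive probability. This event does not depend on $h$. Let $Y$ solve (T),
and add the drift to (L). By \eqref{setwise} and parts (i) and (iii) of Lemma
\ref{lem:loc}, the probability that $\Omega_0$ occurs while
\[
 Y^c_t|_I\in A'\quad\text{and}\quad Y^c([t-h,t]\times I^*)\subset K
\]
fails tends to $0$ with $h$. So the displayed event has positive probability for
small $h$. By part (ii), the same is true for the solution of (L) without drift.
On that event the latter solution equals $u$. Hence $\P\{u_t|_I\in A'\}>0$.

Finally, if $\sigma$ has no zeros, then $\mathscr C=\R$, and $\Phi(\R)=\R$ because
$\sigma$ grows at most linearly.\qed

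\section{Proof of Corollary \ref{cor:Ito}}

The component that contains $u_t(I)$ is determined by $u_t(x_0)$, so we may
condition on it. By Theorem \ref{th:main}, the law of $X$ is then absolutely
continuous with respect to that of $\mathfrak A_2$ times a Brownian motion with a
Gaussian starting point. The martingale representation theorem and Girsanov's
theorem give $\d X=\mathfrak A_2\,\d B+\theta\,\d x$ in the filtration of $X$, with
$\int_I\theta^2<\infty$ a.s. The derivative $\sigma\circ\Phi^{-1}$ of $\Phi^{-1}$
is locally Lipschitz, so It\^o's formula applies to $u_t=\Phi^{-1}(X)$. It yields
the corollary with $\mathfrak b=\theta\,\sigma(u_t)+\frac14(\sigma\sigma')(u_t)$.\qed

\section{Proof of Theorem \ref{th:frac}}

Now $1<\alpha<2$, so that $\varepsilon=o(\varepsilon^{2H})$. Fix $z_*:=(t,x)$, and
write $\sigma_*:=\sigma(u(z_*))$ and $\sigma_*':=\sigma'(u(z_*))$. Define
\[
 Y_t(x):=\int_{(0,t)\times\R}p_{t-s}(x-y)Z_s(y)\,\xi(\d s\,\d y).
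\]

\begin{lemma}\label{lem:first}
As $z\to z_*$ through times at most $t$,
\begin{align*}
 u(z)-u(z_*)&=\sigma_*[Z(z)-Z(z_*)]+o(|z-z_*|^H),\\
 \sigma(u(z))-\sigma_*&=\sigma_*\sigma_*'[Z(z)-Z(z_*)]+o(|z-z_*|^H).
\end{align*}
\end{lemma}

\begin{proof}
The kernel of $Z(z)-Z(z_*)$ has $L^2$-norm at most $C|z-z_*|^H$. Fix a small
$\ell>0$. By \eqref{kernel}, its norm outside the ball of radius $\ell$ about
$z_*$ is at most $C_\ell|z-z_*|$, and the initial value contributes an error of
the same order. Inside the ball, replace $\sigma(u)$ by
$\sigma(u_{t-\ell^\alpha}(x))$, take this factor out of the integral, and replace
it by $\sigma_*$. By \eqref{holder} the error is $O(\ell^H|z-z_*|^H)$. Let
$z\to z_*$ and then $\ell\downarrow0$ to obtain the first formula.

By Lemma \ref{lem:density}(i), $\sigma$ is differentiable at $u(z_*)$ almost
surely on $\{\sigma_*\ne0\}$. On that event the second formula follows from the
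first, since the difference quotients of $\sigma$ are bounded. On $\{\sigma_*=0\}$
it follows from the first formula and the Lipschitz property.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\mathsf D$ be $\nabla_\varepsilon$ or $\Delta_\varepsilon$, evaluated at $x$.
Uniformly in $x$, both $\mathsf Du_t-\sigma_*\mathsf DZ_t$ and
$\mathsf DY_t-Z(z_*)\mathsf DZ_t$ are $O(\varepsilon^{2H})$. For every fixed $x$,
\[
 \mathsf Du_t=\sigma_*\mathsf DZ_t+\sigma_*\sigma_*'\,[\mathsf DY_t-Z(z_*)\mathsf DZ_t]
 +o(\varepsilon^{2H}).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the kernel of $\mathsf DZ_t$, and $\ell_j:=2^j\varepsilon$. Consider
the strips $S_0:=\{0<t-s\le\ell_0^\alpha\}$ and
$S_j:=\{\ell_{j-1}^\alpha<t-s\le\ell_j^\alpha\}$, for as long as
$\ell_j^\alpha\le t/2$. Earlier times and the initial value contribute
$O(\varepsilon)$. Up to that error, the two differences in the lemma are
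$\sum_j\mathcal C_j[\sigma(u)]$ and $\sum_j\mathcal C_j[Z]$, where
\[
 \mathcal C_j[\phi]:=\int_{S_j}\kappa\,[\phi-\phi(z_j)]\,\d\xi
 +[\phi(z_j)-\phi(z_*)]\int_{S_j}\kappa\,\d\xi,\qquad z_j:=(t-\ell_j^\alpha,x).
\]
The integrands are predictable. By \eqref{kernel} and scaling,
\begin{equation}\label{strip}
 \iint_{S_j}\kappa(s,y)^2(\ell_j+|y-x|)^{2H}\,\d s\,\d y\le C\varepsilon^2\ell_j^{4H-2}.
\end{equation}
So, by \eqref{holder}, $\mathcal C_j[\sigma(u)]$ and $\mathcal C_j[Z]$ are
$O(2^{-j(2-\alpha)}\varepsilon^{2H})$. This is summable in $j$, which proves the
first claim.

For the second claim it is now enough to show that, for each fixed $j$,
$\mathcal C_j[\sigma(u)]-\sigma_*\sigma_*'\,\mathcal C_j[Z]=o(\varepsilon^{2H})$.
Let $\lambda_\varepsilon$ be the conditional expectation of $\sigma_*\sigma_*'$
given the noise before time $t-\ell_j^\alpha$. By martingale convergence,
$\lambda_\varepsilon-\sigma_*\sigma_*'=o(1)$. So it suffices to bound
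$\mathcal C_j[\phi]$ for $\phi:=\sigma(u)-\lambda_\varepsilon Z$, which is
predictable on $S_j$. By Lemma \ref{lem:first}, the increments of $\phi$ are
$o(\varepsilon^H)$, uniformly on the closure of $S_j\cap\{|y-x|\le M\varepsilon\}$,
for each $M$. By \eqref{strip} and scaling, the rest of $S_j$ contributes
$O(\eta_M\varepsilon^{2H})$, where $\eta_M\to0$ as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of part (i)]
The upper bound follows from Lemma \ref{lem:second} and \eqref{ZFS}. Now let $F$
be any fBm of index $H$, and let $\mathcal R_\varepsilon(x)$ be the expression
inside the norm in \eqref{rate}. Then
\[
 \mathcal R_\varepsilon(x)+\mathcal R_\varepsilon(x-\varepsilon)-\mathcal R_{2\varepsilon}(x)
 =\mathfrak A_\alpha\,\nabla_\varepsilon[\sigma(u_t)](x)\,\nabla_\varepsilon F(x-\varepsilon).
\]
Divide by $\varepsilon^{2H}$. By Lemma \ref{lem:first}, the right side becomes
$\mathfrak A_\alpha\sigma_*\sigma_*'N_\varepsilon N_\varepsilon'+o(1)$, where each
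of $N_\varepsilon$ and $N_\varepsilon'$ is Gaussian with variance bounded away
from $0$. Whatever their joint law, $\P\{|N_\varepsilon N_\varepsilon'|<\eta^2\}\le C\eta$.
So the right side does not tend to $0$ in probability if
$\P\{\sigma_*\sigma_*'\neq0\}>0$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Write $\mathcal T_\varepsilon(f):=\varepsilon^{-4H}\int_J(\Delta_\varepsilon f)^3\,\d x$.
The correlation of $\Delta_\varepsilon F(x)$ and $\Delta_\varepsilon F(x')$ is at
most $C(1+|x-x'|/\varepsilon)^{2H-4}$ in absolute value. Hence
\begin{equation}\label{TF}
 \E[\mathcal T_\varepsilon(F)^2]\le C\varepsilon^{-8H}\varepsilon^{6H}\varepsilon
 =C\varepsilon^{2-\alpha}\to0 .
\end{equation}
By \eqref{ZFS}, $\mathcal T_\varepsilon(Z_t)\to0$ in probability as well.

It suffices to work on $\{u_t(I)\subset K\}$ for a compact interval
$K\subset\mathscr C$. Modify $\Phi$ off a neighborhood of $K$ so that $\Phi'$ is
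bounded and Lipschitz on $\R$. On $\{u(z_*)\in K\}$, Lemma \ref{lem:density}(i)
shows that $\Phi$ almost surely has the second derivative $-\sigma_*'/\sigma_*^2$
at $u(z_*)$. On that event, Taylor's formula and the two preceding lemmas give
\[
 \Delta_\varepsilon X(x)=\Delta_\varepsilon Z_t(x)+\sigma_*'Q_\varepsilon(x)+o(\varepsilon^{2H}),
 \qquad Q_\varepsilon:=\Delta_\varepsilon(Y_t-\tfrac12Z_t^2).
\]
Both $Q_\varepsilon$ and the remainder are $O(\varepsilon^{2H})$, uniformly in $x$.
Cube and integrate. By dominated convergence,
\begin{equation}\label{cube}
 \mathcal T_\varepsilon(X)-\int_J\sigma'(u_t(x))\,\Xi_\varepsilon(x)\,\d x\to0,
 \qquad\Xi_\varepsilon:=3\varepsilon^{-4H}(\Delta_\varepsilon Z_t)^2Q_\varepsilon,
\end{equation}
in probability on $\{u_t(I)\subset K\}$.

By scaling, $\Xi_\varepsilon(\varepsilon\,\cdot)$ has the law of $3G_T^2Q^{(T)}$.
Here $T:=t\varepsilon^{-\alpha}$, $G_T:=\Delta_1Z_T$, and
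$Q^{(T)}:=\Delta_1(Y_T-\frac12Z_T^2)$. Measure time backward from $T$. Put
$\mu(k):=2-2\cos k$, $k_3:=-k_1-k_2$, and $a_i:=|k_i|^\alpha$. Then $G_T(0)$ is a
Wiener integral over $0<s<T$, and the spatial Fourier transform of its kernel is
$\mu(k)\e^{-s|k|^\alpha}$. Similarly, $Q^{(T)}(0)$ is an iterated integral over
$0<s_2<s_1<T$, and the transform of its kernel is
\[
 \mu(k_3)\big[\e^{-s_2a_3-(s_1-s_2)a_1}-\e^{-s_1a_1-s_2a_2}\big].
\]
These kernels do not depend on $T$, and the integrals are bounded in $L^2(\P)$. So
they converge as $T\to\infty$, in every $L^k(\P)$ by hypercontractivity. The limit
field $3G_\infty^2Q^{(\infty)}$ is a translation-covariant function of white
noise, hence stationary and ergodic. Call its mean $\mathfrak K_\alpha$. The mean
ergodic theorem gives $\int_{J'}\Xi_\varepsilon\to\mathfrak K_\alpha|J'|$ in
$L^2(\P)$ for every bounded interval $J'$. Approximate $\sigma'(u_t)$ in
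$L^2(\P\times\d x)$ by random step functions. Since $\Xi_\varepsilon=O(1)$, the
integral in \eqref{cube} converges to $\mathfrak K_\alpha\int_J\sigma'(u_t)$.

It remains to prove that $\mathfrak K_\alpha>0$. The It\^o isometry and
integration in $s_1,s_2$ give
\[
 \mathfrak K_\alpha=\frac3{4\pi^2}\int_{\R^2}\frac{\mu(k_1)\mu(k_2)\mu(k_3)}{a_1}
 \Big[\frac1{a_1+a_2+a_3}-\frac1{2(a_1+a_2)}\Big]\d k_1\,\d k_2 .
\]
Each term is dominated by $4\mu(k_1)\mu(k_2)/(a_1a_2)$, which is integrable.
Symmetrizing over $(k_1,k_2,k_3)$, we obtain
\begin{equation}\label{K}
 \mathfrak K_\alpha=\frac1{16\pi^2}\int_{\R^2}\prod_{i=1}^3\frac{\mu(k_i)}{a_i}\cdot
 \frac{2(a_1a_2+a_2a_3+a_3a_1)-a_1^2-a_2^2-a_3^2}{a_1+a_2+a_3}\,\d k_1\,\d k_2 .
\end{equation}
With $b_i:=|k_i|^{\alpha/2}$, the last numerator factors as in Heron's formula:
\[
 (b_1+b_2+b_3)(b_1+b_2-b_3)(b_2+b_3-b_1)(b_3+b_1-b_2).
\]
Since $k_1+k_2+k_3=0$ and $\alpha/2<1$, every factor is strictly positive when
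$k_1k_2k_3\ne0$.
\end{proof}

\begin{proof}[Proof of part (iii)]
By \eqref{holder}, $X$ is H\"older continuous of every order less than $H$. On the
event that $cF+A$ has this property, we have for every $\eta>0$, with a random
constant,
\[
 |\mathcal T_\varepsilon(cF+A)-\mathcal T_\varepsilon(cF)|
 \le C\varepsilon^{-2H-\eta}\int_J|\Delta_\varepsilon A|\,\d x
 \le C\varepsilon^{2-\alpha-\eta}.
\]
Choose $\varepsilon_n\downarrow0$ along which the limits in part (ii) and in
\eqref{TF} hold almost surely for all $J$ with rational endpoints. Consider the
set of paths $f$ that are H\"older continuous of every order less than $H$, and
for which $\mathcal T_{\varepsilon_n}(f)\not\to0$ for some such $J$. It is a null
set for $cF+A$. It contains $X$ almost surely on the event in (iii), because there
$\int_J\sigma'(u_t)\ne0$ for some such $J$.
\end{proof}

\section{Comments on the role of $\alpha=2$}

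The two proofs locate the difference between $\alpha=2$ and $\alpha<2$. At scale
$\varepsilon$, the nonlinearity gives the normalized increments of $X$ a third
moment of order $\varepsilon^H$. About $1/\varepsilon$ such increments are
observed, so a third moment much larger than $\varepsilon^{1/2}$ can be detected.
This is what happens when $\alpha<2$.

The case $\alpha=2$ is on the borderline, and size alone does not decide it. There
the triangle with sides $|k_i|^{\alpha/2}$ is flat, and the integrand of \eqref{K}
vanishes identically. The same cancellation appears in the proof of Lemma
\ref{lem:div}, where the divergence of $N_2$ involves the derivative of $f_r$ and
not $f_r$ itself.

\end{document}
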